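\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\AJ}{\operatorname{AJ}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Hdg}{\operatorname{Hdg}}
\newcommand{\codim}{\operatorname{codim}}

\begin{document}
\title[A Mordell--Lang theorem for curves on $K$-trivial threefolds]
{Curves on $K$-trivial threefolds:\\ a Mordell--Lang theorem and generic rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Noether--Lefschetz loci of surfaces in a Calabi--Yau threefold are the critical schemes of a potential function, whose critical values are Abel--Jacobi integrals. We study all of these critical points at once, on a very general member $X$ of any non-isotrivial family. The main result is a uniform Mordell--Lang theorem. Each surface in $X$ determines the group of Abel--Jacobi invariants of the $1$-cycles lying on it; as the surface runs over all those of degree at most $m$, these groups cut any rational subspace of dimension $r$ in a number of subspaces bounded in terms of $m$ and $r$. We also prove Abel's theorem for cycles on any fixed number of surfaces in general position in a very ample linear system. Finally, off a proper Zariski closed subset of a sufficiently ample linear system, every critical point is nondegenerate, whatever its class. The last statement holds on every Calabi--Yau threefold that cannot be defined over $\overline{\Q}$.
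\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}

A \emph{Calabi--Yau threefold} will be a smooth connected complex projective threefold $X$ with trivial canonical bundle and
\begin{equation*}
h^{1}(\mathcal{O}_{X})=h^{2}(\mathcal{O}_{X})=0.
\end{equation*}
Clemens \cite{Cl3} showed that the Hilbert scheme of $X$ is, near a smooth curve, the critical scheme of a function $\Phi$, the integral of a holomorphic $3$-form over a chain with moving boundary. In \S 9 of that paper Voisin did the same for the Noether--Lefschetz locus of a class $\lambda$ on a surface $S\subset X$. These are local statements about a single class. A fixed linear system, however, contains a dense set of critical points, belonging to infinitely many classes and carrying curves of unbounded degree. We ask two questions about this set as a whole.

1) Which linear relations hold among the Abel--Jacobi invariants of the critical points?

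2) Are the critical points nondegenerate?

For rational curves on a general quintic, the first question led to Clemens' theorem that the Griffiths group has infinite rank \cite{Cl1}, and the second is part of his conjecture \cite{Cl2}. The difficulty in both is that $X$ has finitely many moduli, while there are infinitely many conditions to be made transverse.

\subsection{The setting}\label{setting}

Let $\mathcal{X}\rightarrow B$ be a polarized family of Calabi--Yau threefolds over a smooth irreducible variety of dimension $h$. We assume that it is \emph{non-isotrivial}, that is, its Kodaira--Spencer map is not identically zero. It need not be versal. After shrinking $B$, fix a nowhere vanishing algebraic relative $3$-form $\tau$.

Let $X=X_{t}$ be a very general fiber. Let $H^{\prime}$ be the largest Hodge substructure of $H_{3}(X,\Q)(-1)$ of type $(0,-1)+(-1,0)$, and put
\begin{equation*}
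H=H_{3}(X,\Q)(-1)/H^{\prime},\qquad J=H_{\C}/(F^{0}H_{\C}+H).
\end{equation*}
Thus $J$ is the intermediate Jacobian modulo torsion and its largest abelian subvariety. (If the family is versal, $H^{\prime}=0$.) All cycles have rational coefficients. The Abel--Jacobi map $\AJ$, with values in $J$, factors through the Griffiths group of homologically trivial $1$-cycles modulo algebraic equivalence. For a surface $S\subset X$, which may be singular or reducible, put
\begin{equation*}
A(S)=\{\AJ(Z): Z\text{ a $1$-cycle on }S\text{, homologous to zero in }X\}\subset J.
\end{equation*}
This is a finite-dimensional $\Q$-vector space.

\subsection{The results}

We prove that $X$ has the following properties. In the last two, $L$ is the restriction to $X$ of a relatively very ample line bundle on $\mathcal{X}$.

\begin{description}
\item[Property 1] (Theorem \ref{ML}.) For all $m$ and $r$ there is a constant $c$ such that, for every $\Q$-subspace $\Gamma\subset J$ of dimension $r$, there are at most $c$ distinct subspaces among the
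\begin{equation*}
\Gamma\cap A(S),\qquad \deg S\leq m.
\end{equation*}

\item[Property 2] (Theorem \ref{abel}.) For each $k$ there are a dense Zariski open set $U_{k}\subset|L|$ and a correspondence $R_{k}$ on $U_{k}$ with finite fibers such that the following holds. Let $S_{1},\ldots,S_{k}\in U_{k}$, no two related by $R_{k}$, and let $Z_{i}$ be a $1$-cycle on $S_{i}$ which is homologous to zero in $X$. If $\AJ(\sum Z_{i})=0$, then each $Z_{i}$ is rationally equivalent to zero on $S_{i}$.

\item[Property 3] (Theorem \ref{morse}.) If $L$ is sufficiently ample, there is a dense Zariski open set $U\subset|L|$ on which every critical point of the potential function of every nonzero rational vanishing class is nondegenerate. On a very general quintic this holds for every $L=\mathcal{O}(n)$, $n\geq1$.
\end{description}

Property 1 has no exceptional set and no bound on the degrees of the cycles. It is modeled on the Mordell--Lang theorem \cite{Fa}, by which a subgroup of finite rank in a Jacobian meets the classes of effective divisors of degree $m$ in finitely many cosets. In Properties 2 and 3 the point is that the open sets are Zariski open and do not depend on the classes. They contain a dense set of critical points (Proposition \ref{dense}). Property 3 implies that the Hilbert scheme of $X$ is smooth at all non-special curves of nonzero vanishing class on surfaces in $U$ (Corollary \ref{hilb}).

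Property 3, and Property 2 with algebraic equivalence in place of $\AJ$, hold for every Calabi--Yau threefold not definable over $\overline{\Q}$ (Corollary \ref{transfer}). We prove none of the three properties for rigid threefolds. We do not prove Clemens' conjecture: nothing here prevents the surfaces through a rational curve from lying outside $U$.

\subsection{Earlier work}

Voisin proved that nondegenerate critical points are dense in $|L|$ for $L$ sufficiently ample \cite{V1}, \cite{V3}. Using infinitesimal invariants, she showed that the Abel--Jacobi image of a general non-rigid Calabi--Yau threefold has infinite rank \cite{V2}. Those results produce good classes; the statements above constrain all classes. Baldi, Klingler and Ullmo \cite{BKU1}, \cite{BKU2} proved that Noether--Lefschetz components of excess dimension are not Zariski dense. That is the set-theoretic counterpart of Property 3, and it does not address the scheme structure.

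Our main tool is the Ax--Schanuel theorem on the period torsor \cite{BCFN}, \cite{BT}. The method of enlarging a countable set of Hodge classes to an algebraic family of complex classes and applying Ax--Schanuel to it comes from \cite{BKU1} and from Baldi--Urbanik \cite{BU}. It has been applied to torsion loci of a single normal function in \cite{KT}, \cite{GZ}, and to density of Hodge loci in \cite{KU}, \cite{Ma}, \cite{Kh}. Here we combine it with the gradient property of \cite{Cl3}. Since $\Phi$ is constant on its critical locus, a relation $\Phi=0$ cuts out no smaller locus than the Noether--Lefschetz condition did. This makes the relation atypical with no hypothesis on the monodromy of the surfaces, and so permits an induction over all strata of the Chow variety.

\section{Hodge theory and the potential function}

\subsection{Results used}

A \emph{variation} on a smooth irreducible variety $T$ is an admissible graded-polarizable variation of mixed Hodge structure $M$ admitting an integral lattice. We write $\mathbf{M}$ for the total space of its algebraic flat bundle. Its \emph{monodromy group} $G$ is the identity component of the Zariski closure of the image of $\pi_{1}(T)$. It is unchanged by dominant base change. For an irreducible subvariety $Y$, we write $G_{Y}$ for the monodromy group over the smooth locus of $Y$.

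\begin{description}
\item[H1] (\cite{De1}, \cite{SZ}.) The monodromy invariants form a constant subvariation. If $M$ is a direct sum of pure variations, then $G$ is semisimple, and $G=1$ exactly when the period map is constant.

\item[H2] (\cite[Theorem 1]{An} and its proof.) At a Hodge-generic point, $G$ is a normal subgroup of the Mumford--Tate group. Hence $G_{Y}$ is normal in $G$ whenever $Y$ contains a Hodge-generic point of $T$.

\item[H3] (\cite{CDK}, \cite{BPS}.) The locus of rational Hodge classes in $M$ is a countable union of irreducible algebraic varieties finite over $T$.

\item[H4] (\cite[Theorem 1.1]{BT}.) Let $M$ be a variation on a smooth irreducible $Y$ and let $u\in Y$. In the bundle of isomorphisms $g:M_{y}\rightarrow M_{u}$, let $P$ be the Zariski closure of the horizontal leaf through the identity. It is a torsor over $Y$ under the Zariski closure of the image of $\pi_{1}(Y)$. Let $W$ be a germ of submanifold at $u$ which is Zariski dense in $Y$, and let $\Sigma\subset P$ be the Zariski closure of its horizontal lift. Then
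\begin{equation*}
\dim\Sigma\geq\dim W+\dim G_{Y}.
\end{equation*}
\end{description}

\subsection{The variation $H$}

The substructure $H^{\prime}$ of \S\ref{setting} extends to a subvariation, so $H$ is a variation of weight $-1$ on $B$. The form $\tau$ generates $F^{2}H^{\vee}$.

\begin{lemma}\label{H}
i) At a Hodge-generic point of $B$, no nonzero Hodge substructure of $H$ is annihilated by $\tau$.

ii) The monodromy group of $H$ fixes no nonzero vector.
\end{lemma}

\begin{proof}
i) A substructure annihilated by $\tau$ has no component of type $(-2,1)$, so none of type $(1,-2)$. By semisimplicity it lifts into $H^{\prime}$.

ii) Since $h^{-2,1}=1$, part i) shows that the generic Hodge structure $H$ is simple. By H1 the fixed part is therefore zero or everything. In the second case $\tau$ spans a flat line. But $\nabla\tau$ modulo $\tau$ is the contraction of $\tau$ with the Kodaira--Spencer class, which is not identically zero.
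\end{proof}

\subsection{Definition of $\Phi$}

Let $T\rightarrow B$ be dominant. We consider exact sequences of variations on $T$
\begin{equation}\label{ext}
0\rightarrow H\rightarrow M\overset{\partial}{\longrightarrow}V\rightarrow0,
\end{equation}
where $H$ is pulled back from $B$, and $V$ is pure of weight $0$ with $F^{2}V=0$. A rational Hodge class $\lambda\in\Hdg(V_{u})$ pulls (\ref{ext}) back to an extension of $\Q$ by $H$, whose class we call $\AJ(\lambda)\in J$. So $\AJ(\lambda)=0$ if and only if $\lambda$ lifts to a rational Hodge class in $M_{u}$.

The example is a smooth projective family of surfaces $\tilde{S}$, possibly disconnected, with maps $\tilde{S}\rightarrow X$. Take
\begin{equation*}
V=\ker\bigl(H_{2}(\tilde{S},\Q)\rightarrow H_{2}(X,\Q)\bigr)(-1),\qquad M=H_{3}(X,\tilde{S};\Q)(-1)/H^{\prime}.
\end{equation*}
The sequence is exact because $H_{3}(\tilde{S})$ maps into $H^{\prime}$. Here $\AJ(\lambda)$ is the usual invariant of the image of a divisor of class $\lambda$. If $\tilde{S}$ resolves the support of $S\subset X$, the Lefschetz $(1,1)$-theorem gives
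\begin{equation}\label{AS}
A(S)=\AJ(\Hdg(V)).
\end{equation}
Given several sequences (\ref{ext}), their \emph{sum} is the push-out of their direct sum by the addition map $H^{k}\rightarrow H$. For it, $\AJ(\lambda_{1},\ldots,\lambda_{k})=\sum\AJ(\lambda_{i})$.

Since $F^{2}V^{\vee}=0$, the form $\tau$ has a unique lift to an algebraic section $\tau_{rel}$ of $F^{2}M^{\vee}$. For a local flat section $\gamma$ of $M_{\C}$ define
\begin{equation*}
\Phi_{\gamma}=\langle\tau_{rel},\gamma\rangle.
\end{equation*}
In the example this is the integral of $\tau$ over a chain with boundary on $\tilde{S}$. The next lemma is the part of Voisin's argument in \cite[\S9]{Cl3} that holds for arbitrary families.

\begin{lemma}\label{grad}
i) If $\gamma\in F^{0}M$ at $u$, then $\Phi_{\gamma}(u)=0$.

ii) If $\partial\gamma\in F^{0}V$ at $u$, then $d\Phi_{\gamma}(v)=0$ for every tangent vector $v$ at $u$ which projects to zero in $B$.
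\end{lemma}

\begin{proof}
Part i) holds because $F^{2}M^{\vee}$ annihilates $F^{-1}M$. For ii), Griffiths transversality puts $\nabla_{v}\tau_{rel}$ in $F^{1}M^{\vee}$. Its image in $H^{\vee}$ is $\nabla_{v}\tau=0$. So it lies in $F^{1}V^{\vee}$, which annihilates $F^{0}V$.
\end{proof}

\subsection{Leaves}\label{leaves}

Let $Z$ be an irreducible closed subvariety of the total space of an algebraic flat bundle on $T$. Let $\mathcal{D}_{Z}$ consist of the vectors tangent to $Z$ which are horizontal for the connection. Choose a dense smooth Zariski open set $Z^{\circ}$ on which $\mathcal{D}_{Z}$ and its projection to the tangent bundle of $B$ have constant rank. On $Z^{\circ}$ the distribution $\mathcal{D}_{Z}$ is integrable, because the connection is flat. By a \emph{leaf} of $Z$ we mean a small connected piece of a maximal integral manifold. We regard it as a submanifold $W\subset T$ together with a flat section whose values along $W$ lie in $Z^{\circ}$.

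Suppose that $Z$ contains a Zariski dense union of horizontal submanifolds, each submersive over $B$. One of them meets $Z^{\circ}$, so by constancy of rank \emph{every leaf of $Z$ is submersive over $B$}.

\section{Relations among Abel--Jacobi invariants}

Let $G$ be the monodromy group of $M$ in (\ref{ext}), and let $U$ be the subgroup acting trivially on $H$ and on $V$. We identify $U$ with a subspace of $\Hom(V,H)$. By H2 it is a subvariation of $\Hom(V,H)$, and hence
\begin{equation*}
V^{0}=\{\lambda\in V:U\lambda=0\}
\end{equation*}
is a subvariation of $V$. The group $G$ acts on $\partial^{-1}V^{0}$ through the semisimple group $G/U$. So \emph{the sequence (\ref{ext}) splits over $V^{0}$ as a sequence of local systems}. The following theorem says that, generically, this splitting accounts for every vanishing of $\AJ$.

\begin{theorem}\label{rel}
There is a dense Zariski open set $T^{\circ}\subset T$ such that, for very general $t\in B$ and every $u\in T^{\circ}$ over $t$, each $\lambda\in\Hdg(V_{u})$ with $\AJ(\lambda)=0$ lies in $V^{0}$.
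\end{theorem}

\begin{proof}
Passing to a finite \'{e}tale cover of $T$, we may assume that $\pi_{1}(T)$ maps into $G$. By H3 the rational Hodge classes of $M$ form countably many irreducible varieties $Y_{\alpha}$. Each carries a flat class $\gamma_{\alpha}$; put $\lambda_{\alpha}=\partial\gamma_{\alpha}$. Those $Y_{\alpha}$ which do not dominate $B$ miss the very general fiber. Call $Y_{\alpha}$ \emph{bad} if it dominates $B$ and $\lambda_{\alpha}\notin V^{0}$. We must show that the images of the bad $Y_{\alpha}$ are not Zariski dense in $T$.

Suppose that they are. The Zariski closure of the bad $Y_{\alpha}$ in $\mathbf{M}$ then has an irreducible component $Z$ dominating $T$. The bad $Y_{\alpha}$ contained in $Z$ are Zariski dense in it, and from now on we consider only those. Let $Z^{\prime}\subset\mathbf{V}$ be the closure of $\partial Z$. We have
\begin{equation*}
Z\subset F^{0}\mathbf{M},\qquad Z^{\prime}\subset F^{0}\mathbf{V}.
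\end{equation*}
By \S\ref{leaves}, the leaves of $Z$ and of $Z^{\prime}$ are submersive over $B$. Let $d$ be the dimension of the leaves of $Z^{\prime}$.

\smallskip
\emph{Step 1: the potential vanishes on leaves of $Z^{\prime}$.} Take $\gamma\in Z^{\circ}$ over a Hodge-generic point of $T$, with $\lambda=\partial\gamma\in Z^{\prime\circ}$. Extend $\gamma$ and $\lambda$ to flat sections, and let $W\subset W^{\prime}\subset T$ be the germs of the leaves of $Z$ and $Z^{\prime}$ through them. By Lemma \ref{grad}, $\Phi_{\gamma}$ vanishes on $W$ and is constant on the fibers of the submersion $W^{\prime}\rightarrow B$. Since $W$ is also submersive over $B$,
\begin{equation}\label{vanish}
\Phi_{\gamma}=0\quad\text{on }W^{\prime}.
\end{equation}
Call the leaves $W^{\prime}$ so obtained \emph{good}. Their union is Zariski dense in $Z^{\prime}$. For a good leaf, let $Y\subset T$ be its Zariski closure. Then $Y$ dominates $B$, and $G_{Y}$ is normal in $G$ by H2. Put
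\begin{equation*}
U_{Y}=G_{Y}\cap U,\qquad N=G_{Y}/U_{Y}\subset G/U.
\end{equation*}
The semisimple group $G/U$ has finitely many connected normal subgroups. So we may fix $N$ and keep only the good leaves with this $N$, without losing Zariski density. We may also shrink each good leaf so that it lies in the smooth locus of its $Y$.

\smallskip
\emph{Step 2: $\tau$ annihilates $U_{Y}\lambda$ along a good leaf.} Let $P$ and $P^{\prime}$ be the torsors of H4 for $M$ and for $H\oplus V$ over the smooth locus of $Y$. The natural map $P\rightarrow P^{\prime}$ is a $U_{Y}$-torsor. Let $\Sigma\subset P$ and $\Sigma^{\prime}\subset P^{\prime}$ be the Zariski closures of the lifts of $W^{\prime}$.

The algebraic map $P^{\prime}\rightarrow\mathbf{V}$, $(y,g)\mapsto g^{-1}\lambda$, sends $\Sigma^{\prime}$ into $Z^{\prime}$, and its general point into $Z^{\prime\circ}$. It maps horizontal vectors injectively to horizontal vectors. So at a general point of $\Sigma^{\prime}$ the horizontal tangent vectors form a space of dimension at most $d$. The horizontal distribution has codimension $\dim N$ in $P^{\prime}$, so
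\begin{equation*}
\dim\Sigma^{\prime}\leq d+\dim N.
\end{equation*}
On the other hand H4 gives
\begin{equation*}
\dim\Sigma\geq d+\dim N+\dim U_{Y}.
\end{equation*}
The inverse image of $\Sigma^{\prime}$ in $P$ is irreducible and contains $\Sigma$, so it equals $\Sigma$. Thus $\Sigma$ is stable under $U_{Y}$.

By (\ref{vanish}), the algebraic function $(y,g)\mapsto\langle\tau_{rel}(y),g^{-1}\gamma\rangle$ vanishes on $\Sigma$. Translating the lift of $W^{\prime}$ by $U_{Y}$, we find $\Phi_{\gamma+n(\lambda)}=0$ on $W^{\prime}$ for every $n\in U_{Y}$. Subtracting (\ref{vanish}) gives
\begin{equation}\label{UY}
\langle\tau,U_{Y}\lambda\rangle=0\quad\text{on }W^{\prime}.
\end{equation}

\smallskip
\emph{Step 3: $U\lambda=U_{Y}\lambda$.} Write $V_{\C}=V_{1}\oplus V_{2}$, where $V_{1}$ is the sum of the irreducible $N$-submodules which also occur in $H_{\C}$, and $V_{2}$ is the sum of the others. Since $N$ is normal in the connected group $G/U$, both are local systems on $T$. We claim that $Z^{\prime}\subset\mathbf{V}_{2}$.

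By H2, $\mathfrak{q}=\Lie(G/U)/\Lie N$ is a pure variation on $T$. The group $N$ acts trivially on it, so by H1 its period map is constant on good leaves. The derivative of this period map is algebraic. It therefore vanishes on $\mathcal{D}_{Z^{\prime}}$ throughout $Z^{\prime\circ}$.

Now take a bad $Y_{\alpha}$ whose image in $Z^{\prime}$ meets $Z^{\prime\circ}$. The period map of $\mathfrak{q}$ is constant on $Y_{\alpha}$. Hence the monodromy group $N_{\alpha}$ of $H\oplus V$ on $Y_{\alpha}$ acts trivially on $\mathfrak{q}$, that is, $N_{\alpha}\subset N$. The groups $N_{\alpha}$ and $N$ have the same image in $GL(H)$, namely the monodromy group of $H$, because $Y_{\alpha}$ and $Y$ dominate $B$. By definition $N$ acts on $V_{1}$ through this image. Since $N_{\alpha}$ fixes $\lambda_{\alpha}$, the $V_{1}$-component of $\lambda_{\alpha}$ is fixed by $N$. By Lemma \ref{H} ii) it is zero. These $\lambda_{\alpha}$ are Zariski dense in $Z^{\prime}$, which proves the claim.

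Under conjugation by $N$ we have $U=[N,U]\oplus U^{N}$. The first summand lies in $U_{Y}$, since $G_{Y}$ is normal in $G$. The second consists of $N$-equivariant maps $V\rightarrow H$, and these vanish on $V_{2}$. So $U\lambda=U_{Y}\lambda$ along each good leaf.

\smallskip
\emph{Conclusion.} By (\ref{UY}) and Step 3, the closed algebraic condition $\langle\tau,U\lambda\rangle=0$ holds on the good leaves, hence on all of $Z^{\prime}$. Take a point of a bad $Y_{\alpha}$ over a Hodge-generic point of $B$. There $U\lambda_{\alpha}$ is a rational Hodge substructure of $H$, because $\lambda_{\alpha}$ is a Hodge class, and it is annihilated by $\tau$. By Lemma \ref{H} i) it is zero. So $\lambda_{\alpha}\in V^{0}$, a contradiction.
\end{proof}

By Noetherian induction, any variety over $B$ carrying a sequence (\ref{ext}) is a finite disjoint union of smooth irreducible locally closed strata $T$ such that, on each stratum dominating $B$, Theorem \ref{rel} holds with $T^{\circ}=T$. We call such a stratification \emph{adapted}. Note that $V^{0}$ depends on the stratum.

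\section{The Mordell--Lang theorem}

\begin{theorem}\label{ML}
Let $X$ be a very general fiber of a non-isotrivial polarized family of Calabi--Yau threefolds. For all $m,r\geq1$ there is a constant $c$, depending only on $m$, $r$ and the family, with the following property. For every $\Q$-subspace $\Gamma\subset J$ of dimension at most $r$, the set
\begin{equation*}
\{\Gamma\cap A(S):S\subset X\text{ a surface of degree}\leq m\}
\end{equation*}
has at most $c$ elements.
\end{theorem}

\begin{proof}
Replace $\Gamma$ by the span of the subspaces $\Gamma\cap A(S)$. It is spanned by at most $r$ of them, so $\Gamma\subset A(S^{\prime})$ for a surface $S^{\prime}$ of degree at most $rm$. It suffices to bound the number of subspaces $A(S^{\prime})\cap A(S)$ independently of $S^{\prime}$.

Let $\mathcal{C}$ and $\mathcal{C}^{\prime}$ be the relative Chow varieties of surfaces of degree at most $m$ and at most $rm$. Stratify each so that the supports of the surfaces have a simultaneous resolution over every stratum. We may ignore strata which do not dominate $B$. Over the fiber product of two strata we get sequences (\ref{ext}) with quotients $V^{\prime}$ and $V$. Refine the product stratification of $\mathcal{C}^{\prime}\times_{B}\mathcal{C}$ to one adapted to their sum. By generic smoothness we can arrange that the fibers of each stratum over $\mathcal{C}^{\prime}$ are smooth. Let $c$ bound the total number of connected components of the fibers of the strata over a point of $\mathcal{C}^{\prime}$.

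Let $F$ be such a component, over $S^{\prime}\subset X$. We show that $A(S^{\prime})\cap A(S)$ is the same for all $S\in F$. On $F$ the variations $H$ and $V^{\prime}$ are constant, and by H1
\begin{equation*}
V|_{F}=V^{fix}\oplus V^{var},
\end{equation*}
where $V^{fix}$ is constant and $V^{var}$ has no constant summand. A class in $\Hdg(V^{fix})$ is a Hodge class at every point of $F$. Its Abel--Jacobi invariant varies continuously and takes countably many values, since the Griffiths group is countable. So it is constant. By (\ref{AS}) the space $A(F)=\AJ(\Hdg(V^{fix}))$ is contained in $A(S)$ for all $S\in F$.

Let $S\in F$, and suppose that $\AJ(\lambda^{\prime})+\AJ(\lambda)=0$ with $\lambda^{\prime}\in\Hdg(V^{\prime})$ and $\lambda\in\Hdg(V)$. By Theorem \ref{rel}, $(\lambda^{\prime},\lambda)$ lies in the subvariation $(V^{\prime}\oplus V)^{0}$ of the stratum. Its restriction to $F$ is compatible with the decomposition into fixed and variable parts. So $\lambda^{var}$ lies in
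\begin{equation*}
K=V^{var}\cap(V^{\prime}\oplus V)^{0},
\end{equation*}
a subvariation over which $M|_{F}$ splits as a local system.

This splitting respects Hodge structures. Indeed there is no nonzero flat map $K\rightarrow H$ on $F$. So restriction to $H$ embeds the space of flat maps $\partial^{-1}K\rightarrow H$ in $\operatorname{End}(H)$. By H1 this embedding is a morphism of mixed Hodge structures, and its image contains the identity. By strictness, the flat retraction $\partial^{-1}K\rightarrow H$ is a morphism of mixed Hodge structures.

Hence $\AJ(\lambda^{var})=0$, and $\AJ(\lambda)=\AJ(\lambda^{fix})\in A(F)$. We conclude that
\begin{equation*}
A(S^{\prime})\cap A(S)=A(S^{\prime})\cap A(F)
\end{equation*}
for all $S\in F$.
\end{proof}

For example, let $\alpha_{i}\in A(S_{i})$ with $\deg S_{i}\leq m$, and suppose that $\alpha_{i}\notin A(S_{j})$ for $i\neq j$. Then any $c+1$ of the $\alpha_{i}$ span a space of dimension greater than $r$.

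\section{Abel's theorem for surfaces in a linear system}

\subsection{Monodromy}

In this subsection $X$ is any Calabi--Yau threefold and $L$ is any very ample line bundle. Put $p=\dim|L|\geq4$. For smooth $S\in|L|$ we have $h^{1}(\mathcal{O}_{S})=0$, and $V$ is the vanishing cohomology of $S$, with its intersection form $q$. Contraction with $\tau$ identifies $H^{0}(N_{S})$ with $H^{0}(K_{S})=F^{1}V$, so $F^{0}V$ has codimension $p$. By \cite[Lemma 9.2]{Cl3} and its proof,
\begin{equation}\label{voisin}
d\Phi_{\gamma}(v)=\pm\,q(\partial\gamma,\,v\lrcorner\tau),\qquad v\in H^{0}(N_{S}).
\end{equation}

\begin{lemma}\label{mono}
Over the set of smooth members of $|L|$:

i) the monodromy group of $H_{3}(X,S;\Q)$ is $\Hom(V,H_{3}(X))\rtimes SO(V)$;

ii) the period map of $V$ is generically an immersion.
\end{lemma}

\begin{proof}
i) The local system $V_{\C}$ is irreducible, and its monodromy is finite or Zariski dense in $O(V)$ \cite[4.4]{De2}. If it were finite, $F^{1}V$ would be a proper flat subbundle. So the monodromy group of $V$ is $SO(V)$, which is almost simple because $\dim V\geq2p\geq8$.

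The subgroup acting trivially on $V$ is an $SO(V)$-stable subspace of $\Hom(V,H_{3}(X))$, so it is $\Hom(V,H_{1})$ for a subspace $H_{1}$. The local system $H_{3}(X,S)/H_{1}$ is then semisimple. If $H_{1}\neq H_{3}(X)$, it follows that $H_{3}(X,S)$ has a nonzero invariant linear form.

Take a Lefschetz pencil through $S$, with another smooth member $S_{\infty}$. Its thimbles span $H_{3}(X-S_{\infty},S-S_{\infty})$. This space maps onto $H_{3}(X,S)$, because $H_{1}(S_{\infty},S\cap S_{\infty})=0$. Near a node the pencil is $x^{2}+y^{2}+z^{2}=s$, and the thimble is $\sqrt{s}$ times the real unit ball. One turn about $s=0$ reverses its orientation. So an invariant linear form vanishes on every thimble, and is zero.

ii) Otherwise, by H3, there is an algebraic curve $Y$ through a Hodge-generic point along which the period map of $V$ is constant. By H1, H2 and part i), $G_{Y}=\Hom(V,H_{2})$ for a Hodge substructure $H_{2}\subset H_{3}(X)(-1)$. On a smooth finite cover $\tilde{Y}$ on which $V$ is constant, the monodromy is a morphism of mixed Hodge structures from $H_{1}(\tilde{Y},\Q)$ onto $G_{Y}$ \cite{HZ}. So $G_{Y}$ has type $(0,-1)+(-1,0)$. Since $V^{1,-1}\neq0$, this forces $H_{2}=0$. Then $H_{3}(X,S)$ is a constant variation on $\tilde{Y}$, so $\tau_{rel}$ is flat there. This contradicts (\ref{voisin}).
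\end{proof}

\subsection{Independence}

Return to the family $\mathcal{X}\rightarrow B$, with a relatively very ample line bundle. Let $\mathcal{U}\rightarrow B$ be the space of pairs $(t,S)$ with $S\in|L_{t}|$ smooth. It is smooth and irreducible of dimension $p+h$.

\begin{theorem}\label{abel}
Let $X$ be a very general fiber and $k\geq1$. There are a dense Zariski open set $U_{k}\subset|L|$ of smooth surfaces and a closed subset $R_{k}\subset U_{k}\times U_{k}$, with finite fibers over both factors, such that
\begin{equation*}
\AJ:\bigoplus\nolimits_{i=1}^{k}\Hdg(V_{S_{i}})\rightarrow J
\end{equation*}
is injective whenever $S_{1},\ldots,S_{k}\in U_{k}$ and $(S_{i},S_{j})\notin R_{k}$ for $i\neq j$.
\end{theorem}

\begin{proof}
On the $k$-fold fiber product of $\mathcal{U}$ over $B$, take a stratification adapted to the sum of the $k$ sequences (\ref{ext}). Write $\pi_{i}$ and $\pi_{ij}$ for the projections to one and to two factors. Let $T$ be a stratum.

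If some $\pi_{i}(T)$ is not dense in $\mathcal{U}$, remove its closure from $\mathcal{U}$. If all the $\pi_{i}$ are dominant on $T$ and $\dim\pi_{ij}(T)=\dim\mathcal{U}$ for some $i\neq j$, include the closure of $\pi_{ij}(T)$ in $R_{k}$. It is generically finite over both factors, and we remove from $\mathcal{U}$ a proper closed set outside which its fibers are finite. Restricting to the fiber over $t$ defines $U_{k}$ and $R_{k}$.

A tuple as in the statement lies in one of the remaining strata $T$. On it each $V_{i}$ is irreducible, by Lemma \ref{mono} i). For $i\neq j$, a general point of $T$ lies on a curve along which $\pi_{i}$ is constant and $\pi_{j}$ is not. On this curve $V_{i}$ is trivial, while $V_{j}$ has infinite monodromy by Lemma \ref{mono} ii). So the $V_{i}$ are pairwise non-isomorphic, and $(\bigoplus V_{i})^{0}$ is the sum of some of them. But the sequence does not split over any $V_{i}$, since by Lemma \ref{mono} i) the monodromy group of $M_{i}$ contains $\Hom(V_{i},H)$. Hence $(\bigoplus V_{i})^{0}=0$, and Theorem \ref{rel} gives the injectivity.
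\end{proof}

Since $h^{1}(\mathcal{O}_{S_{i}})=0$, a divisor with rational coefficients and class zero on $S_{i}$ is rationally equivalent to zero. This gives Property 2.

\section{Nondegeneracy and the Hilbert scheme}

\subsection{The Hessian}

For $S\in|L|$ smooth and $\lambda\in F^{0}V$, the derivative of the period map gives a linear map between spaces of dimension $p$,
\begin{equation*}
\mu_{\lambda}:H^{0}(N_{S})\rightarrow V/F^{0}V=H^{2}(\mathcal{O}_{S}).
\end{equation*}
Its kernel consists of the vectors whose horizontal lift at $\lambda$ is tangent to $F^{0}\mathbf{V}$. By (\ref{voisin}), $S$ is a critical point of $\Phi_{\gamma}$ for $\partial\gamma=\lambda$, and $\mu_{\lambda}$ is the Hessian there, up to sign.

\begin{lemma}\label{count}
Let $T$ be $\mathcal{U}$, or the set of smooth members of a single $|L|$. Let $Z\subset\mathbf{V}$ be an irreducible closed cone which dominates $T$ and on which $q$ is not identically zero. Suppose that the leaves of $Z$ have dimension $d$ and that the period map is non-constant on the general leaf. Then
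\begin{equation*}
d+\codim Z\leq\dim T.
\end{equation*}
\end{lemma}

\begin{proof}
Shrink $Z^{\circ}$ so that it is smooth over $T$ and $q\neq0$ on it. Take a general leaf $(W,\lambda)$ through a Hodge-generic point, and let $Y$ be the Zariski closure of $W$. By H1 and H2, $G_{Y}$ is a nontrivial connected normal subgroup of $SO(V)$, hence all of it. Apply H4 at a point $u\in W$ where $Y$ is smooth. At the identity, the fiber $\Sigma_{u}$ has codimension at most $\dim Y-d$ in $SO(V)$.

The map $g\mapsto g^{-1}\lambda$ is smooth from $SO(V)$ onto the quadric $q=q(\lambda)$, and it sends $\Sigma_{u}$ into $Z_{u}$. So $Z_{u}$ meets this quadric in codimension at most $\dim T-d$ at $\lambda$. Since $Z_{u}$ is a cone, the same bound holds for its codimension in $V_{u}$.
\end{proof}

The next statement is due to Voisin for $L$ sufficiently ample; compare also \cite{KU}, \cite{Ma}. It shows that Theorems \ref{abel} and \ref{morse} are never vacuous.

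\begin{proposition}\label{dense}
For any very ample $L$ on any Calabi--Yau threefold, the surfaces with $\Hdg(V)\neq0$ are dense in $|L|$.
\end{proposition}

\begin{proof}
Take $Z=F^{0}\mathbf{V}$ over the smooth members of $|L|$. Then $d$ is the generic corank of $\mu_{\lambda}$. If $d>0$, Lemmas \ref{mono} ii) and \ref{count} give $d+p\leq p$. So $\mu_{\lambda}$ is generically bijective, and Green's density criterion \cite[5.3.4]{V4} applies.
\end{proof}

\begin{theorem}\label{morse}
i) Suppose that the period map of $V$ has rank greater than $p$ at some point of $\mathcal{U}$. For a very general fiber $X$ there is a dense Zariski open set $U\subset|L|$ such that $\mu_{\lambda}$ is bijective for every $S\in U$ and every nonzero $\lambda\in\Hdg(V_{S})$.

ii) The hypothesis holds if $L$ is sufficiently ample. For the family of all smooth quintics it holds for every $L=\mathcal{O}(n)$, $n\geq1$.
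\end{theorem}

\begin{proof}
i) By H3, the nonzero rational Hodge classes with $\det\mu_{\lambda}=0$ form countably many irreducible varieties over $\mathcal{U}$. Only those dominating $B$ meet the very general fiber. Take the Zariski closure in $\mathbf{V}$ of these and of their complex multiples. It suffices to show that no component $Z$ of this closure dominates $\mathcal{U}$.

Suppose that $Z$ does. It is a cone in $F^{0}\mathbf{V}$, and $q$ is not identically zero on it, by the Hodge index theorem. By \S\ref{leaves} its leaves are submersive over $B$, so $d\geq h$. At a general point of $\mathcal{U}$ the derivative of the period map has kernel of dimension less than $h$, so Lemma \ref{count} applies:
\begin{equation*}
h+p\leq d+\codim Z\leq p+h.
\end{equation*}
Thus $d=h$ and $Z=F^{0}\mathbf{V}$. The projection of $\mathcal{D}_{Z}$ to the tangent bundle of $B$ is then bijective, and its kernel at $\lambda$ is $\ker\mu_{\lambda}$. But $\det\mu_{\lambda}$ vanishes on $Z$, a contradiction.

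ii) First-order deformations of $(X,S)$ are classified by $H^{1}(T_{X}(-\log S))$. Since $H^{0}(T_{X})=0$, there are exact sequences
\begin{gather*}
0\rightarrow H^{0}(N_{S})\rightarrow H^{1}(T_{X}(-\log S))\rightarrow H^{1}(T_{X}),\\
H^{1}(T_{X}\otimes L^{-1})\rightarrow H^{1}(T_{X}(-\log S))\rightarrow H^{1}(T_{S}).
\end{gather*}
Let $\kappa\geq1$ be the rank of the Kodaira--Spencer map of $\mathcal{X}$ at a general $t$. The image of the tangent space of $\mathcal{U}$ in $H^{1}(T_{S})$ has dimension at least $p+\kappa-h^{1}(T_{X}\otimes L^{-1})$. For $L$ sufficiently ample the last term is zero, and $S$ satisfies the infinitesimal Torelli theorem \cite{Gr}. For quintics $\kappa=101$, the normal and Euler sequences give $h^{1}(T_{X}(-n))\leq h^{0}(\mathcal{O}_{X}(5-n))\leq70$, and the complete intersection $S$ satisfies the infinitesimal Torelli theorem \cite{Fl}.
\end{proof}

\subsection{Sheaves and curves}

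For a line bundle $E$ on $S$, let $\lambda(E)$ be the orthogonal projection of $c_{1}(E)$ to $V$. The remaining component comes from $H^{2}(X)$ and stays of type $(1,1)$. So $\mu_{\lambda(E)}(v)$ is the obstruction to extending $E$ to the first-order deformation $v$ of $S$.

\begin{corollary}\label{hilb}
Let $j:S\rightarrow X$ be a member of the set $U$ of Theorem \ref{morse}, and let $E$ be a line bundle on $S$ with $\lambda(E)\neq0$.

i) $\operatorname{Ext}^{1}(j_{*}E,j_{*}E)=\operatorname{Ext}^{2}(j_{*}E,j_{*}E)=0$.

ii) If $H^{1}(S,E)=0$ and $|E|$ is not empty, then $|E|$ is a smooth connected component of the Hilbert scheme of $X$.
\end{corollary}

\begin{proof}
i) A first-order deformation of $j_{*}E$ is a line bundle on a first-order deformation of $S$. As $h^{1}(\mathcal{O}_{S})=0$,
\begin{equation}\label{ext1}
\operatorname{Ext}^{1}(j_{*}E,j_{*}E)=\ker\mu_{\lambda(E)}.
\end{equation}
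This is zero, and $\operatorname{Ext}^{2}$ is its Serre dual.

ii) Let $C\in|E|$ and $\xi\in H^{0}(N_{C/X})$. The restriction $H^{0}(N_{S})\rightarrow H^{0}(N_{S}|_{C})$ is surjective, because $H^{1}(K_{S}-C)$ is dual to $H^{1}(E)$. So the first-order deformation $\xi$ of $C$ lies in a first-order deformation $v$ of $S$, where it is a Cartier divisor. Then $\mu_{\lambda(E)}(v)=0$, so $v=0$, and $\xi$ is tangent to $|E|$. Thus the Hilbert scheme has the same tangent spaces along $|E|$ as the smooth complete variety $|E|$.
\end{proof}

\subsection{Threefolds with a transcendental modulus}

\begin{corollary}\label{transfer}
Let $X$ be any Calabi--Yau threefold which cannot be defined over $\overline{\Q}$.

i) For every very ample $L$, the conclusion of Theorem \ref{abel} holds with the Griffiths group of $X$ in place of $J$.

ii) For $L$ sufficiently ample, the conclusions of Theorem \ref{morse} i) and Corollary \ref{hilb} hold.
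\end{corollary}

\begin{proof}
Spread $(X,L)$ out to a family over a smooth irreducible $\overline{\Q}$-variety $B$, so that $X$ is the fiber over a complex point $t_{0}$ which is generic over $\overline{\Q}$. If the Kodaira--Spencer map vanished identically, the family would be locally trivial over a dense open set, and $X$ would be isomorphic to a fiber defined over $\overline{\Q}$. So the family is non-isotrivial.

Choose $t$ which is both very general and generic over $\overline{\Q}$. The statements hold for $X_{t}$, since $\AJ$ factors through the Griffiths group. An automorphism of $\C$ over $\overline{\Q}$ carries $t$ to $t_{0}$. It preserves Zariski open sets, line bundles, algebraic equivalence and the dimensions of Ext groups. A divisor class on $S$ lies in $V$ exactly when it is orthogonal to $\operatorname{Pic}X$, and by (\ref{ext1}) nondegeneracy is also an algebraic condition. So the statements pass to $X$.
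\end{proof}

\end{document}
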